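\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\bart}{\underline{t}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\oprod}{\mathop{\overrightarrow{\prod}}\limits}

\title{A $q,t$-Analogue of Littlewood's Restriction Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Branching formulas; elliptic Hall algebra; Koornwinder polynomials; Littlewood identities; Macdonald polynomials; wall-crossing}

\begin{document}

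\begin{abstract}
We expand a Macdonald polynomial of arbitrary shape in lifted Koornwinder polynomials with arbitrary parameters. The matrix of branching coefficients is an ordered product of Littlewood-type series, one for each nonnegative rational slope, and each coefficient is an explicit finite sum. This removes both the restriction to rectangles and the restriction to three special parameter sets from the branching problem solved by Lee, Rains and Warnaar. We also extend their product formulas to all pairs of partitions that differ by a rotated Young diagram.
\end{abstract}

\maketitle

\section{Branching rules}\label{Sec_intro}

Littlewood's restriction rule describes how an irreducible polynomial representation of the general linear group decomposes under a symplectic or orthogonal subgroup. In terms of Schur functions and universal characters it states that, for every partition $\la$,
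\begin{equation}\label{Eq_Littlewood}
s_{\la}=\sum_{\mu}\sum_{\nu'\text{ even}}c^{\la}_{\mu\nu}\,\mathrm{sp}_{\mu}
=\sum_{\mu}\sum_{\nu\text{ even}}c^{\la}_{\mu\nu}\,\mathrm{o}_{\mu},
\end{equation}
where the $c^{\la}_{\mu\nu}$ are Littlewood--Richardson coefficients \cite{KT,Lit}. If $\la$ is a rectangle $(m^r)$ then $\mu$ must be the complement $(m^r)-\nu$, and both decompositions are multiplicity free, see for example \cite{Kra}.

In the $q,t$-version of this problem $s_{\la}$ becomes the Macdonald polynomial $P_{\la}(q,t)$ \cite{Mac}, and the universal characters become Rains' lifted Koornwinder polynomials $\tilde K_{\mu}(q,t,T;\bart)$, where $\bart=(t_0,t_1,t_2,t_3)$ \cite{R05}. The symmetric function $\tilde K_{\mu}$ equals $P_{\mu}$ plus terms of lower degree. Its coefficients are rational in the parameters, and for generic $\bart$
\begin{equation}\label{Eq_lift}
\tilde K_{\mu}\big(x_1^{\pm},\dots,x_n^{\pm};q,t,t^n;\bart\big)=K_{\mu}(x_1,\dots,x_n;q,t;\bart).
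\end{equation}
Here $K_{\mu}$ is the Koornwinder polynomial \cite{Koo}, taken to be zero if $l(\mu)>n$. The branching coefficients $B_{\la\mu}=B_{\la\mu}(T)$ are defined by
\begin{equation}\label{Eq_B}
P_{\la}(q,t)=\sum_{\mu}B_{\la\mu}\,\tilde K_{\mu}(q,t,T;\bart).
\end{equation}

The main theorem of Lee, Rains and Warnaar \cite[Theorem~1.2]{LRW} evaluates $B_{\la\mu}$ as a product when $\la$ is a rectangle and $\bart$ is one of
\begin{subequations}\label{Eq_three}
\begin{gather}
\big(t^{1/2},-t^{1/2},(qt)^{1/2},-(qt)^{1/2}\big),\label{Eq_sp}\\
\big(1,-1,t^{1/2},-t^{1/2}\big),\label{Eq_o}\\
\big({-1},-q^{1/2},-t^{1/2},-(qt)^{1/2}\big).\label{Eq_so}
\end{gather}
\end{subequations}
For instance, in the notation of Section~\ref{Sec_part}, the nonzero coefficients for \eqref{Eq_sp} are
\begin{equation}\label{Eq_LRW}
B_{(m^r),(m^r)-\nu^2}=\Big(\frac qt\Big)^{\abs{\nu}}
\frac{C^0_{\nu^2}(q^{-m};q,t)}{C^0_{\nu^2}(q^{1-m}/t;q,t)}\,
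\frac{C^-_{\nu}(t;q,t^2)}{C^-_{\nu}(q;q,t^2)}\,
\frac{C^+_{\nu}(q^{1-2m}t^{2r-4}/T^2;q,t^2)}{C^+_{\nu}(q^{-2m}t^{2r-3}/T^2;q,t^2)}.
\end{equation}
Several other special cases are known. For the parameters \eqref{Eq_three}, the coefficients $B_{\la 0}$ are virtual Koornwinder integrals with product evaluations \cite{RV,RW}. The case $T=0$ is due to Rains \cite[Section~7]{R05}. Hoshino and Shiraishi treated one-column shapes and proposed formulas in ranks two and three \cite{HS18,HS20}. The lack of an analogue of the full rule \eqref{Eq_Littlewood} is pointed out in \cite[Section~3]{LRW}, and the need for the general coefficients has recently come up in gauge theory \cite[Appendix~A.5]{HO}.

In this paper we determine $B_{\la\mu}$ for all $\la$, $\mu$ and $\bart$. The answer is phrased in terms of matrices indexed by partitions, whose $(\la,\mu)$-entry vanishes unless $\mu\subset\la$. Set $\al_r:=t_r/t^{1/2}$, fix a square root $\tau$ of $\al_0\al_1\al_2\al_3$, and attach to the square $s=(i,j)$ the weight
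\[
z_s:=T\tau q^{j-1}t^{1-i}.
\]
For $k\geq1$ let
\[
\ka_k:=(1-q^k)(1-t^k)(t^{-k}-q^{-k}),\qquad
\pi_k:=(1+q^k)(1+t^k)(t^{-k}+q^{-k}).
\]
We need matrices $u_{a,b}$, for $a\geq1$ and $b\in\mathbb Z$, which are supported on $\abs{\la/\mu}=a$. If $\la/\mu$ is a single square $s$ then
\begin{equation}\label{Eq_u1}
(u_{1,b})_{\la\mu}:=\frac{\psi_{\la/\mu}\,z_s^b}{t^{1/2}-t^{-1/2}},
\end{equation}
where $\psi_{\la/\mu}$ is Macdonald's Pieri coefficient \eqref{Eq_psi}. The other matrices are determined recursively by
\begin{equation}\label{Eq_theta}
\sum_{k\geq0}\theta_{kv}x^k:=\exp\Big(\sum_{k\geq1}\frac{\ka_k}{k}u_{kv}x^k\Big),
\qquad
\theta_{kv}=\ka_1[u_{kv-w},u_w]\quad(k\geq 1),
\end{equation}
where $v\in\mathbb Z^2$ is primitive and $\det(w,v)=1$. These matrices represent the standard generators of the elliptic Hall algebra, see Section~\ref{Sec_EHA}.

The recursion was solved by Negu\c t \cite{N14,N15}. Write $n=\gcd(a,b)$. Then
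\begin{equation}\label{Eq_Negut}
(u_{a,b})_{\la\mu}=\frac{t^{n-a/2}(q-1)^a}{(1-q^n)(1-t^n)}
\sum_{S}\psi_S\,
\frac{\prod_{i=1}^a z_i^{\lfloor ib/a\rfloor-\lfloor (i-1)b/a\rfloor}}{\prod_{i=1}^{a-1}(1-qz_{i+1}/tz_i)}
\sum_{k=1}^{n}\prod_{j=k}^{n-1}\frac{qz_{ja/n+1}}{tz_{ja/n}}.
\end{equation}
Here $S$ runs over the standard tableaux of shape $\la/\mu$, viewed as ways to remove one square at a time from $\la$. The weight of the $i$th square removed is $z_i$, and $\psi_S$ is the product of the $a$ Pieri coefficients. Our proofs use only the recursion, and not \eqref{Eq_Negut}.

To a primitive vector $v$ we attach a multiset $M_v$ of eight elements, which depends only on $v$ modulo $2$:
\begin{align*}
M_{(1,0)}&:=\{\al_r,\,1/\al_r: 0\leq r\leq3\},\\
M_{(0,1)}&:=\{\tau,\,1/\tau\}\cup\{\al_r\al_s/\tau: 0\leq r<s\leq 3\},\\
M_{(1,1)}&:=\{-\al_r/\tau,\,-\tau/\al_r: 0\leq r\leq3\}.
\end{align*}
Up to sign, these are the weights of the three $8$-dimensional representations of $\mathrm{Spin}(8)$. With $p_k$ the $k$th power sum, define
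\begin{align}
W_v&:=\exp\sum_{k\geq1}\frac1k\bigg(\frac{\ka_ku_{kv}^2+\pi_ku_{2kv}}{2}-p_k(M_v)u_{kv}\bigg),\label{Eq_W}\\
L_v(\rho)&:=\exp\sum_{k\geq1}\frac1k\bigg(\rho^{2k}\,\frac{(1-q^k)(1-t^k)u_{kv}^2+(1+q^k)(1+t^k)u_{2kv}}{2t^k}-\rho^kp_k(\al)u_{kv}\bigg),\label{Eq_L}
\end{align}
and $L:=L_{(1,0)}(1)$. We shall see in Section~\ref{Sec_proof} that $(-1)^{\abs{\la/\mu}}L_{\la\mu}$ is the coefficient of $P_{\la'}(y;t,q)$ in $\LL(y)P_{\mu'}(y;t,q)$, where $\LL$ is the Littlewood series
\begin{equation}\label{Eq_LL}
\LL(y):=\prod_i\frac{(t_0y_i,t_1y_i,t_2y_i,t_3y_i;t)_{\infty}}{(y_i^2;t)_{\infty}}
\prod_{i<j}\frac{(qy_iy_j;t)_{\infty}}{(y_iy_j;t)_{\infty}}.
\end{equation}
Thus $L$ is the naive $q,t$-analogue of the multiplicities in \eqref{Eq_Littlewood}. Our main result supplies the correction to it.

\begin{Theorem}\label{Thm_main}
For all partitions $\la$, $\mu$ and arbitrary $\bart$, the coefficient $B_{\la\mu}$ is the $(\la,\mu)$-entry of
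\begin{equation}\label{Eq_main}
B=L\oprod_{\substack{a,b\geq1\\ \gcd(a,b)=1}}W_{(a,b)},
\end{equation}
where the slope $b/a$ increases from left to right.
\end{Theorem}

Since $u_{a,b}$ is a multiple of $T^b$, the product converges as a formal power series in $T$. It can also be summed. Let $\Omega$ be the part of the product with $0<b/a\leq2$, and let $z_{\la/\mu}:=\prod_{s\in\la/\mu}z_s$. Only the finitely many factors with $a\leq\abs{\la/\mu}$ contribute to $\Omega_{\la\mu}$, so the next formula is finite.

\begin{Corollary}\label{Cor_finite}
We have
\[
B_{\la\mu}=\sum_{k\geq0}\;\sum_{\la\supset\nu^{(0)}\supsetneq\cdots\supsetneq\nu^{(k)}=\mu}
L_{\la\nu^{(0)}}\prod_{i=1}^k\frac{\Omega_{\nu^{(i-1)}\nu^{(i)}}\,z^2_{\nu^{(i)}/\mu}}{1-z^2_{\nu^{(i-1)}/\mu}}.
\]
\end{Corollary}

For generic $\bart$, setting $T=t^n$ gives the expansion of $P_{\la}(x_1^{\pm},\dots,x_n^{\pm};q,t)$ in Koornwinder polynomials.

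For the three parameter sets of Lee, Rains and Warnaar, every factor in \eqref{Eq_main} is a quotient of two Littlewood series.

\begin{Corollary}\label{Cor_three}
Let $\bart$ be \eqref{Eq_sp}, \eqref{Eq_o} or \eqref{Eq_so}, and take $\tau=q^{1/2}$, $t^{-1/2}$ or $-(q/t)^{1/2}$ respectively. Then, with $\rho:=-(t/q)^{1/2}$,
\[
B=L\oprod_{\substack{a,b\geq1\\ \gcd(a,b)=1}}\frac{L_{(a,b)}(1)}{L_{(a,b)}(\rho)}.
\]
In the Schur case $\rho=1$ this reduces to $B=L$, which for \eqref{Eq_sp} and \eqref{Eq_o} is \eqref{Eq_Littlewood}.
\end{Corollary}

As an example, let $\bart$ be \eqref{Eq_sp} or \eqref{Eq_o}, so that $\LL$ is even, and let $\la/\mu$ consist of any two squares. Only the integer slopes contribute, and we get
\[
B_{\la\mu}=L_{\la\mu}\Big(1+(1-t/q)\sum_{b\geq1}z_{\la/\mu}^b\Big)
=L_{\la\mu}\,\frac{1-tz_{\la/\mu}/q}{1-z_{\la/\mu}}.
\]
For \eqref{Eq_sp} this gives $B_{(1,1),0}=\frac{(1-qt)(1-T^2)}{(1-t^2)(1-qT^2/t)}$, in agreement with \eqref{Eq_LRW}.

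Our second theorem says that, apart from an explicit product, $B_{\la\mu}$ depends only on the diagram $\la/\mu$. It uses the extension \eqref{Eq_psi} of $\psi_{\la/\mu}$ to all skew shapes.

\begin{Theorem}\label{Thm_local}
Let $\bart$ be arbitrary. If the diagram $\la/\mu$ is the diagram $\hat\la/\hat\mu$ moved $k$ rows down and $l$ columns to the right, then
\[
B_{\la\mu}(T)=\frac{\psi_{\la/\mu}}{\psi_{\hat\la/\hat\mu}}\,B_{\hat\la\hat\mu}\big(Tq^lt^{-k}\big).
\]
\end{Theorem}

This carries the known product formulas over to partitions $\la$ of any shape.

\begin{Corollary}\label{Cor_product}
If $\la/\mu=\{(r+1-i,m+1-j):(i,j)\in\nu\}$ for a partition $\nu$, then
\[
B_{\la\mu}=\frac{\psi_{\la/\mu}}{\psi_{(m^r)/((m^r)-\nu)}}\,B_{(m^r),(m^r)-\nu}.
\]
If $\la/\mu=\{(i+k,j+l):(i,j)\in\nu\}$, then $B_{\la\mu}(T)=\psi_{\la/\mu}B_{\nu0}(Tq^lt^{-k})$. In both cases, for the parameters \eqref{Eq_three}, $B_{\la\mu}$ is zero or an explicit product.
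\end{Corollary}

The last assertion takes the evaluations of \cite{LRW} and \cite{RV,RW} as input. For \eqref{Eq_sp}, for example, the diagram $\la/\mu$ must have columns of even length, and the required values are \eqref{Eq_LRW} and
\[
B_{\nu^2,0}(T)=\frac{C^0_{\nu}(T^2;q,t^2)\,C^-_{\nu}(qt;q,t^2)}{C^0_{\nu}(qT^2/t;q,t^2)\,C^-_{\nu}(t^2;q,t^2)}.
\]

The form of \eqref{Eq_main} was suggested by two earlier constructions. The first is the scattering diagram of the cubic surface, due to Gross, Hacking, Keel and Siebert \cite{GHKS} and quantised by Bousseau \cite{Bou}. It has one wall for each rational slope and describes the Askey--Wilson algebra, which is the rank-one case of the present setting. In one variable our $W_{(1,0)}$ becomes $\prod_{\beta\in M_{(1,0)}}(t^{1/2}\beta y;t)_{\infty}/(y^2,ty^2;t)_{\infty}$, whose factors correspond to the eight lines and two conics of those papers. The second is the factorisation of toroidal $R$-matrices over slopes \cite{OS}, see also \cite{Zen}. No result from these papers is used below.

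The paper is organised as follows. Section~\ref{Sec_prelim} collects what we need about partitions, the elliptic Hall algebra and the multisets $M_v$. In Section~\ref{Sec_wall} we show that the ordered product of the $W_v$ diagonalises a certain element of the completed elliptic Hall algebra. In Section~\ref{Sec_proof} we identify this element with Koornwinder's difference operator and deduce Theorem~\ref{Thm_main}. The other results are proved in Section~\ref{Sec_cor}, and Section~\ref{Sec_open} lists some open problems.

\section{Preliminaries}\label{Sec_prelim}

Unless they are explicitly specialised, $q$, $t$, $T$ and the $t_r$ are indeterminates, with square roots adjoined as needed.

\subsection{Partitions}\label{Sec_part}

We follow the notation of \cite{Mac}, and write $\nu^2=(\nu_1,\nu_1,\nu_2,\nu_2,\dots)$. The symbols $C^0_{\la}(z;q,t)$, $C^-_{\la}(z;q,t)$ and $C^+_{\la}(z;q,t)$ are the products over $(i,j)\in\la$ of
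\[
1-zq^{j-1}t^{1-i},\qquad 1-zq^{\la_i-j}t^{\la'_j-i}\qquad\text{and}\qquad 1-zq^{\la_i+j-1}t^{2-\la'_j-i}
\]
respectively. For any $\mu\subset\la$ we set
\begin{equation}\label{Eq_psi}
\psi_{\la/\mu}:=\prod_s\frac{h_{\mu}(s)}{h_{\la}(s)},\qquad
h_{\la}(i,j):=\frac{1-q^{\la_i-j}t^{\la'_j-i+1}}{1-q^{\la_i-j+1}t^{\la'_j-i}},
\end{equation}
where $s$ runs over the squares of $\mu$ whose row meets $\la/\mu$ and whose column does not. For horizontal strips this is the coefficient of \cite[VI~(6.24)]{Mac}.

\begin{Lemma}\label{Lem_psi}
Let $S$ be a standard tableau of shape $\la/\mu$. Then $\psi_S/\psi_{\la/\mu}$ depends only on the sequence of squares removed, up to translation.
\end{Lemma}

\begin{proof}
The step $\nu\to\bar\nu$ that removes a square $s$ contributes $h_{\bar\nu}(c)/h_{\nu}(c)$ to $\psi_S$ for each square $c$ to the left of $s$ in the same row. If the column of $c$ does not meet $\la/\mu$, the leg of $c$ never changes, and its contributions telescope to $h_{\mu}(c)/h_{\la}(c)$. These squares together contribute $\psi_{\la/\mu}$.

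For every other such $c$, both the row and the column of $c$ meet $\la/\mu$. At each step its arm and leg are then determined by its position relative to the squares of $S$.
\end{proof}

\subsection{The elliptic Hall algebra}\label{Sec_EHA}

The elliptic Hall algebra $\EE$ of Burban and Schiffmann \cite{BS}, with trivial central charges, has generators $u_v$ for $v\in\mathbb Z^2\setminus\{0\}$. Generators with collinear indices commute. For non-collinear $v$, $w$,
\begin{equation}\label{Eq_EHA}
[u_w,u_v]=\operatorname{sgn}\det(v,w)\,\frac{\theta_{v+w}}{\ka_1}
\end{equation}
whenever $v$ is primitive and the triangle with vertices $0$, $v$, $v+w$ has no interior lattice point. The elements $\theta$ are defined by the generating function in \eqref{Eq_theta}, so that $\theta_v=\ka_1u_v$ for primitive $v$.

The algebra $\EE$ is graded by $\deg u_v=v$. The relations show that $\mathrm{SL}(2,\mathbb Z)$ acts on $\EE$ by permuting the generators, and that $u_{a,b}\mapsto u_{b,a}$ is an anti-automorphism.

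Let $y=(y_1,\dots,y_m)$, let $\TT_i$ be the shift $y_i\mapsto ty_i$, and let
\[
D_{\pm}:=\sum_{i=1}^m\prod_{j\neq i}\frac{q^{\pm1}y_i-y_j}{y_i-y_j}\,\TT_i^{\pm1}
\]
be the Macdonald operators. Schiffmann and Vasserot constructed a homomorphism from $\EE$ onto the spherical double affine Hecke algebra of $\mathrm{GL}(m)$ \cite[Theorem~3.1]{SV}. Composing it with the polynomial representation, and rescaling the generators by a character of the grading, gives the following.

\begin{Proposition}[Schiffmann--Vasserot]\label{Prop_SV}
For $m\geq1$ and any nonzero scalar $\gamma$, the algebra $\EE$ acts on the symmetric Laurent polynomials in $y$ in such a way that
\[
u_{k,0}=\frac{t^{k/2}}{1-t^k}\,p_k(y)\quad(k\geq1),\qquad
u_{0,1}=\frac{t\gamma}{1-t}\,D_-,\qquad
u_{0,-1}=\frac{1}{\gamma(1-t)}\,D_+.
\]
\end{Proposition}

We always take $\gamma=T\tau q^{m-1}$. The polynomials
\[
\PP_{\la}:=(-1)^{\abs{\la}}P_{\la'}(y;t,q),\qquad \la_1\leq m,
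\]
form a basis of the symmetric polynomials in $y$. We define the matrix of an operator $X$ by $X\PP_{\mu}=\sum_{\la}X_{\la\mu}\PP_{\la}$.

The eigenvalue of $D_{\pm}$ on $\PP_{\la}$ is $\sum_{j=1}^m(t^{\la'_j}q^{m-j})^{\pm1}$. Adding a square $s$ to $\la$ therefore changes the eigenvalue of $u_{0,\pm1}$ by $\pm z_s^{\pm1}$. In particular, $u_{0,1}+u_{0,-1}$ is diagonal with entries
\begin{equation}\label{Eq_eigen}
\varepsilon_{\la}=\varepsilon_0+\sum_{s\in\la}(z_s-1/z_s).
\end{equation}
By the Pieri rule \cite[VI~(6.24)]{Mac}, the matrix of $u_{1,0}$ is \eqref{Eq_u1} with $b=0$. Since $u_{1,b\pm1}=\pm[u_{0,\pm1},u_{1,b}]$, the matrix of $u_{1,b}$ is \eqref{Eq_u1} for every $b$.

The commutator formula in \eqref{Eq_theta} is a case of \eqref{Eq_EHA}. If the first coordinate of $kv$ is at least $2$, we can choose $w$ so that both $w$ and $kv-w$ have positive first coordinate. Hence the matrices of Section~\ref{Sec_intro} are well defined, and their restrictions to $\la_1\leq m$ are the matrices of Proposition~\ref{Prop_SV}.

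The recursion also shows that
\begin{equation}\label{Eq_tableau}
(u_{a,b})_{\la\mu}=\sum_S\psi_S\,R_{a,b}(z_1,\dots,z_a),
\end{equation}
where $R_{a,b}$ is a homogeneous Laurent polynomial of degree $b$ with coefficients depending only on $q$ and $t$. Because the recursion is invariant under $(a,b)\mapsto(a,a+b)$,
\begin{equation}\label{Eq_shear}
(u_{a,a+b})_{\la\mu}=z_{\la/\mu}\,(u_{a,b})_{\la\mu}.
\end{equation}
Finally, each $\ka_k$ has a simple zero at $t=q$. Solving \eqref{Eq_theta} for $u_{kv}$ therefore shows by induction that all entries are regular at $t=q$.

\subsection{Triality}

Write $\chi_v:=p_1(M_v)$, and let $e_k$ denote the $k$th elementary symmetric function.

\begin{Lemma}\label{Lem_triality}
The quantity $d:=e_2(M_v)$ is the same for all three multisets. If $M$ is any one of them, $\chi$ is its sum and $\chi'$, $\chi''$ are the sums of the other two, then
\[
\prod_{\beta\in M}(1-\beta\xi)=(1-\xi^4)^2+\big(d\xi^2-\chi\xi(1+\xi^2)\big)(1-\xi^2)^2
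+\chi'\chi''\xi^3(1+\xi^2)+(\chi'^2+\chi''^2)\xi^4.
\]
\end{Lemma}

\begin{proof}
Consider the two substitutions that send $(\al_0,\al_1,\al_2,\al_3;\tau)$ to
\[
(\tau,\al_0\al_1/\tau,\al_0\al_2/\tau,\al_0\al_3/\tau;\al_0)
\quad\text{and}\quad
(1/\al_0,\al_1,\al_2,\al_3;-\tau/\al_0).
\]
The first interchanges $M_{(1,0)}$ and $M_{(0,1)}$, the second interchanges $M_{(0,1)}$ and $M_{(1,1)}$, and each fixes the remaining multiset. Both permute the $24$ monomials $\al_r^{\pm1}\al_s^{\pm1}$ with $r<s$, whose sum is $e_2(M_{(1,0)})-4$. This proves the first claim and reduces the second to $M=M_{(1,0)}$.

With $e_k=e_k(\al)$ and $e_4=\tau^2$ we have
\[
\chi=e_1+\frac{e_3}{e_4},\qquad \chi'=\frac{1+e_2+e_4}{\tau},\qquad
\chi''=-\frac{e_1+e_3}{\tau},\qquad d=\frac{e_2+e_1e_3+e_2e_4}{e_4}.
\]
Both sides of the claim are palindromic of degree $8$ and begin with $1-\chi\xi+d\xi^2$. The coefficients of $\xi^3$ and $\xi^4$ on the left are
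\[
-\frac{e_1+e_1e_2+e_2e_3+e_3e_4}{e_4}=\chi+\chi'\chi''
\quad\text{and}\quad
\frac{1+e_1^2+e_2^2+e_3^2+e_4^2}{e_4}=\chi'^2+\chi''^2-2d-2,
\]
as they are on the right.
\end{proof}

\section{A wall-crossing identity}\label{Sec_wall}

\subsection{Statement}

By a \emph{basis} we mean a pair $(v,w)$ of vectors in $\mathbb Z^2$ with $\det(v,w)=1$. Given a basis, we work in the completion of $\EE$ consisting of formal sums of homogeneous elements whose degrees lie in some translate of the cone $\mathbb Z_{\geq0}v+\mathbb Z_{\geq0}w$. For each primitive $x$ in this cone, \eqref{Eq_W} defines an invertible element $W_x$ of the completion. We put
\[
Z(v,w):=\oprod_{\substack{a,b\geq1\\ \gcd(a,b)=1}}W_{av+bw},
\]
again ordered by increasing $b/a$.

For primitive $v$ let $\Theta_v:=u_v+u_{-v}$. If $\epsilon:=\det(v,x)=\pm1$, let
\[
\Theta_v(x):=u_{-x}-\frac1{\ka_1}\sum_{k\geq1}\chi_{x+kv}\,\theta_{kv}+W_v^{-\epsilon}u_xW_v^{\epsilon}.
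\]
The middle term commutes with $W_v$ and $\Theta_v$, and depends on $x$ only modulo $2$. Hence
\begin{equation}\label{Eq_cross}
\Theta_v(x)W_v=W_v\Theta_v(-x)\qquad\text{if }\det(v,x)=-1.
\end{equation}
Since $[u_x,u_{\pm v}]=\pm\epsilon u_{x\pm v}$ and $[u_{-x},u_{\mp v}]=\pm\epsilon u_{-(x\pm v)}$, we also have
\begin{equation}\label{Eq_comm}
[\Theta_v(x),\Theta_v]=\epsilon\big(\Theta_v(x+v)-\Theta_v(x-v)\big).
\end{equation}

\begin{Theorem}\label{Thm_wall}
For every basis $(v,w)$, with $Z=Z(v,w)$,
\[
\Theta_vZ=Z\,\Theta_w(v)\qquad\text{and}\qquad\Theta_v(w)\,Z=Z\,\Theta_w.
\]
\end{Theorem}

For the proof we attach to each basis the four differences
\begin{align*}
\Delta_1&:=\Theta_vZ-Z\Theta_w(v), & \Delta_+&:=\Theta_v(w+v)Z-Z\Theta_w(v+w),\\
\Delta_2&:=\Theta_v(w)Z-Z\Theta_w, & \Delta_-&:=\Theta_v(w-v)Z-Z\Theta_w(v-w).
\end{align*}
We first show by direct calculation that $\Delta_1$ and $\Delta_2$ vanish near the boundary of the cone. We then subdivide the cone to show that they vanish everywhere.

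\subsection{The boundary of the cone}

\begin{Lemma}\label{Lem_boundary}
For every basis $(v,w)$, the component of $\Delta_1$ of degree $av+bw$ vanishes unless $a\geq2$ and $b\geq1$. The same component of $\Delta_2$ vanishes unless $a\geq1$ and $b\geq2$.
\end{Lemma}

\begin{proof}
The only property of the three multisets that we use is Lemma~\ref{Lem_triality}, which is symmetric in them. By the action of $\mathrm{SL}(2,\mathbb Z)$ we may thus assume that $v=(1,0)$ and $w=(0,1)$. The anti-automorphism $u_{a,b}\mapsto u_{b,a}$ maps $\Delta_2$ to $-\Delta_1$, with two of the multisets interchanged, so it suffices to treat $\Delta_2$. This is supported on $a\geq0$, $b\geq-1$, and its parts with $a=0$ or $b=-1$ clearly cancel. It remains to consider $b=0$ and $b=1$.

Write
\[
E_k:=u_{k,1},\quad F:=u_{0,-1},\quad \theta_k:=\theta_{k,0},\quad
\chi:=\chi_{(1,0)},\quad \chi_k:=\chi_{(k,1)},\quad V:=-\frac{1}{\ka_1}\sum_{k\geq1}\chi_k\theta_k.
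\]
Note that $\chi_k$ depends only on the parity of $k$. The defining relations and $\ka_2=\ka_1\pi_1$ give, for $j\geq1$,
\begin{gather}
[E_k,u_{j,0}]=E_{k+j},\qquad \ka_1[E_j,F]=\theta_j,\qquad [E_0,F]=0,\label{Eq_rel1}\\
[E_{k-1},E_k]=u_{2k-1,2},\qquad 2[E_{k-1},E_{k+1}]=\pi_1u_{2k,2}+\ka_1E_k^2.\label{Eq_rel2}
\end{gather}
Let $Z_b$ be the part of $Z$ whose degree has second coordinate $b$. Only $W_{(k,1)}$ and $W_{(2k-1,2)}$ contribute to $Z_1$ and $Z_2$. Using \eqref{Eq_rel2} and $p_2(M_{(k,1)})=\chi_k^2-2d$, we find $Z_1=-\sum_{k\geq1}\chi_kE_k$ and
\begin{equation}\label{Eq_Z2}
\begin{split}
Z_2={}&\sum_{k>l\geq1}\chi_k\chi_lE_kE_l+\frac12\sum_{k\geq1}\chi_k^2E_k^2\\
&+\sum_{k\geq1}\Big(\big(d-\tfrac12\chi_k^2\big)u_{2k,2}+[E_{k-1},E_{k+1}]-\chi[E_{k-1},E_k]\Big).
\end{split}
\end{equation}
The part of $\Delta_2$ with $b=0$ is $[F,Z_1]+V$, which is zero by \eqref{Eq_rel1}. The part with $b=1$ vanishes if and only if
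\begin{equation}\label{Eq_goal}
\ka_1[Z_2,F]=\ka_1VZ_1+\ka_1\big(W_v^{-1}E_0W_v-E_0\big).
\end{equation}
We check this with generating functions. Say that the series $\sum_{j,l\geq0}f_{jl}x^j\xi^l$ \emph{represents} $\sum_{j,l\geq 0} f_{jl}\theta_jE_l$.

\smallskip
\emph{The right-hand side.} Let $N(\eta):=(1-q\eta)(1-\eta/t)(1-t\eta/q)$. By \eqref{Eq_rel1},
\begin{equation}\label{Eq_move}
E_k\,f(u_{1,0},u_{2,0},\dots)=f(u_{1,0}+\xi,u_{2,0}+\xi^2,\dots)\,E_k
\end{equation}
for any series $f$, where $\xi^jE_k$ stands for $E_{k+j}$. Since $(\ka_k+\pi_k)/2=1+q^k+t^{-k}+(t/q)^k$, this gives $W_v^{-1}E_0W_v=\sum_{j\geq 0}\theta_j\xi^j\,\Phi(\xi)E_0$, where
\[
\Phi(\xi):=\frac{\prod_{\beta\in M_v}(1-\beta\xi)}{(1-\xi^2)N(\xi^2)}.
\]
With $X(x):=\sum_{k\geq1}\chi_kx^k$, the right-hand side of \eqref{Eq_goal} is therefore represented by
\begin{equation}\label{Eq_RHS}
X(x)X(\xi)+\ka_1\Big(\frac{\Phi(\xi)}{1-x\xi}-1\Big).
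\end{equation}

\smallskip
\emph{The left-hand side.} Let
\[
g(\eta)=\sum_{i\geq 0} g_i\eta^i:=\exp\sum_{k\geq1}\frac{\ka_k}{k}\eta^k=\frac{(1-\eta/q)(1-t\eta)(1-q\eta/t)}{N(\eta)},
\]
so that
\begin{equation}\label{Eq_g}
g(\eta)-1=\frac{\ka_1\eta(1+\eta)}{N(\eta)},\qquad
g(\eta)+1=\frac{(1-\eta)\big(2(1+\eta)^2-\pi_1\eta\big)}{N(\eta)}.
\end{equation}
By \eqref{Eq_move}, $E_k\theta_l=\sum_{i=0}^lg_i\theta_{l-i}E_{k+i}$. Moreover, for $k,l\geq0$,
\[
\ka_1[E_kE_l,F]=\theta_kE_l+E_k\theta_l-\delta_{k0}E_l-\delta_{l0}E_k.
\]
Use \eqref{Eq_rel2} to write \eqref{Eq_Z2} as a quadratic expression in the $E_k$. Then $E_0$ occurs only inside commutators, where the two Kronecker terms cancel.

Put $\eta:=\xi/x$ and $\zeta:=x\xi$, and let $G$ be the result of making the substitution
\[
E_kE_l\mapsto x^k\xi^l+\xi^kx^lg(\eta)
\]
in $Z_2$. We regard $G$ as a power series in $\xi$ whose coefficients are Laurent series in $x$. Then $\ka_1[Z_2,F]$ is represented by the part of $G$ with nonnegative powers of $x$.

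By \eqref{Eq_g}, the substitution sends $[E_{k-1},E_k]$, $[E_{k-1},E_{k+1}]$ and $u_{2k,2}$ to $\ka_1/N(\eta)$ times
\[
\zeta^{k-1}\xi(1-\eta^2),\qquad \zeta^k(1-\eta)(1+\eta)^2\qquad\text{and}\qquad \zeta^k\eta(1-\eta)
\]
respectively. Let $Q:=\sum_{k\geq1}\chi_k^2\zeta^k=(\chi_1^2\zeta+\chi_0^2\zeta^2)/(1-\zeta^2)$. Splitting according to the parity of $k-l$, we see that the first line of \eqref{Eq_Z2} is sent to
\[
X(x)X(\xi)+\big(g(\eta)-1\big)\bigg(\frac{\chi_0\chi_1\zeta\xi}{(1-\zeta)(1-\xi^2)}+\frac Q2\cdot\frac{1+\xi^2}{1-\xi^2}\bigg).
\]
Since $\eta\zeta=\xi^2$, the two terms of $G$ that contain $Q$ add up to
\[
\frac{\ka_1Q\eta}{2N(\eta)}\bigg((1+\eta)\frac{1+\xi^2}{1-\xi^2}-(1-\eta)\bigg)
=\frac{\ka_1Q\eta^2(1+\zeta)}{N(\eta)(1-\xi^2)}.
\]
Collecting all terms, we obtain
\[
G=X(x)X(\xi)+\frac{\ka_1\,\Xi(\eta)}{(1-x\xi)N(\eta)},
\]
where
\[
\Xi(\eta):=\frac{\xi^2(1-\eta)(1+\eta)^2}{\eta}+d\xi^2(1-\eta)-\chi\xi(1-\eta^2)
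+\frac{\chi_0\chi_1\xi^3(1+\eta)+\chi_1^2\xi^2\eta+\chi_0^2\xi^4}{1-\xi^2}.
\]

As a rational function of $x$, the quotient $\Xi(\eta)/((1-x\xi)N(\eta))$ is regular at $0$ and tends to $-1$ at infinity. At the pole $x=1/\xi$ we have $\eta=\xi^2$, and Lemma~\ref{Lem_triality} says exactly that $\Xi(\xi^2)/N(\xi^2)=\Phi(\xi)$. The partial fraction expansion is therefore
\[
\frac{\Xi(\eta)}{(1-x\xi)N(\eta)}=-1+\frac{\Phi(\xi)}{1-x\xi}+\sum_{c\in\{q,\,1/t,\,t/q\}}\frac{r_c(\xi)}{x-c\xi}
\]
for some rational functions $r_c$. Expanded in powers of $\xi$, the last sum contains only negative powers of $x$. Hence the nonnegative part of $G$ is \eqref{Eq_RHS}, which proves \eqref{Eq_goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm_wall}}

Let $(v,w)$ be a basis and $x:=v+w$. Then $(v,x)$ and $(x,w)$ are bases too. We mark the objects attached to them by one and two primes respectively, so that $Z=Z'W_xZ''$.

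By \eqref{Eq_cross} we have $\Theta_x(v)W_x=W_x\Theta_x(-v)$ and $\Theta_x(-w)W_x=W_x\Theta_x(w)$. Also $\Theta_xW_x=W_x\Theta_x$. Thus the inner terms cancel in each of the following sums:
\begin{subequations}
\begin{align}
\Delta_1&=\Delta_1'W_xZ''+Z'W_x\Delta_-'',\label{Eq_D1}\\
\Delta_2&=\Delta_-'W_xZ''+Z'W_x\Delta_2'',\label{Eq_D2}\\
\Delta_+&=\Delta_2'W_xZ''+Z'W_x\Delta_1''.\label{Eq_Dp}
\end{align}
\end{subequations}
In addition, \eqref{Eq_comm} gives
\begin{equation}\label{Eq_Dm}
\begin{split}
\Delta_+-\Delta_-&=[\Theta_v(w),\Theta_v]\,Z-Z\,[\Theta_w,\Theta_w(v)]\\
&=\Theta_v(w)\Delta_1+\Delta_2\Theta_w(v)-\Theta_v\Delta_2-\Delta_1\Theta_w.
\end{split}
\end{equation}

Call $a+b$ the \emph{height} of the degree $av+bw$ relative to $(v,w)$. Suppose that the theorem is false. Let $h$ be the least height of a nonzero component of $\Delta_1$ or $\Delta_2$, taken over all bases. This minimum exists by Lemma~\ref{Lem_boundary}.

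The height of a degree relative to $(v,x)$ is its coordinate $a$ relative to $(v,w)$. Its height relative to $(x,w)$ is its coordinate $b$. Multiplication by $Z'$, $W_x$ or $Z''$ decreases neither coordinate.

By Lemma~\ref{Lem_boundary}, $\Delta_2'$ and $\Delta_1''$ are supported on $a,b\geq0$. Hence \eqref{Eq_Dp} shows that $\Delta_+$ is supported in heights at least $h$. The four elements $\Theta$ in \eqref{Eq_Dm} are supported in heights at least $-1$. It follows that, for every basis, $\Delta_-$ is supported in heights at least $h-1$.

Now \eqref{Eq_D1} shows that each nonzero component of $\Delta_1$ has $a\geq h$ or $b\geq h-1$. By Lemma~\ref{Lem_boundary} it also has $a\geq2$ and $b\geq1$, so its height is at least $h+1$.

In the same way, \eqref{Eq_D2} shows that each nonzero component of $\Delta_2$ has $a\geq h-1$ or $b\geq h$. It also has $a\geq1$ and $b\geq2$, so its height is again at least $h+1$. This contradicts the choice of $h$. \qed

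\section{Proof of Theorem~\ref{Thm_main}}\label{Sec_proof}

\subsection{The Koornwinder operator}

Fix $m\geq1$, and let
\[
A_i(y):=\frac{\prod_{r=0}^3(1-t_ry_i)}{(1-y_i^2)(1-ty_i^2)}
\prod_{j\neq i}\frac{(1-qy_iy_j)(1-qy_i/y_j)}{(1-y_iy_j)(1-y_i/y_j)}.
\]
By \cite{Koo}, the polynomials $K_{\nu}(y;t,q;\bart)$, in which $q$ and $t$ are interchanged, are eigenfunctions of
\[
\mathcal D:=\sum_{i=1}^m\Big(A_i(y)(\TT_i-1)+A_i(y^{-1})(\TT_i^{-1}-1)\Big).
\]
We express $\mathcal D$ through the action of Proposition~\ref{Prop_SV}, extended to symmetric power series in $y$. From now on $v=(1,0)$, $w=(0,1)$ and $Y:=y_1\cdots y_m$.

The logarithm of \eqref{Eq_LL} is
\[
\log\LL=\sum_{k\geq1}\frac1{k(1-t^k)}\Big(\frac{1-q^k}2\,p_k(y)^2+\frac{1+q^k}2\,p_{2k}(y)-p_k(\bart)\,p_k(y)\Big).
\]
Substituting $p_k(y)=(t^{-k/2}-t^{k/2})u_{k,0}$ shows that $L$ acts as multiplication by $\LL$.

Let $\bar\LL$ be obtained by inverting $q$, $t$ and the $t_r$ in the coefficients of the series $\LL$. The same substitution gives
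\[
\log\bar\LL=\sum_{k\geq1}\frac1k\bigg(\frac{(1-q^k)(1-t^k)u_{k,0}^2-(1+q^k)(1+t^k)u_{2k,0}}{2q^k}+p_k(1/\al)\,u_{k,0}\bigg).
\]
Hence $W_v$ acts as multiplication by $\LL/\bar\LL$. Similarly,
\[
\theta(x):=\sum_{k\geq0}\theta_{k,0}x^k=\prod_{j=1}^m
\frac{(1-qt^{-1/2}xy_j)(1-t^{1/2}xy_j/q)}{(1-t^{-1/2}xy_j)(1-t^{1/2}xy_j)}.
\]

\begin{Proposition}\label{Prop_H}
Let $H:=L\,\Theta_v(w)L^{-1}$. For $T=t^n$, the operators $H$ and $Y^n\mathcal DY^{-n}/(\tau q^{m-1}(1-t))$ differ by a constant.
\end{Proposition}

\begin{proof}
From \eqref{Eq_LL},
\[
\frac{\LL}{\TT_i\LL}=\frac{\prod_r(1-t_ry_i)}{(1-y_i^2)(1-ty_i^2)}\prod_{j\neq i}\frac{1-qy_iy_j}{1-y_iy_j},
\]
and $\bar\LL/\TT_i^{-1}\bar\LL$ is the same expression with inverted parameters. Therefore
\[
\sum_iA_i(y)\TT_i=\LL D_+\LL^{-1},\qquad
\sum_iA_i(y^{-1})\TT_i^{-1}=t\tau^2q^{2m-2}\,\bar\LL D_-\bar\LL^{-1}.
\]
Conjugation by $Y^n$ multiplies $D_{\pm}$ by $T^{\mp1}$. After division by $\tau q^{m-1}(1-t)$, these two operators become $Lu_{0,-1}L^{-1}$ and $LW_v^{-1}u_{0,1}W_vL^{-1}$. They are the first and last terms of $H$.

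For the remaining term, consider the form
\[
\frac{\prod_r(1-t_rx)}{(1-tx^2)(1-qx^2)}\prod_{j=1}^m\frac{(1-qxy_j)(1-qx/y_j)}{(1-xy_j)(1-x/y_j)}\,\frac{\mathrm dx}{x}.
\]
Its residue at $x=y_i^{\pm1}$ is $-(1-q)A_i(y^{\pm1})$. Its residues at $0$, $\infty$ and $\pm q^{-1/2}$ do not depend on $y$. Its residue at $x=\epsilon t^{-1/2}$, for $\epsilon=\pm1$, is
\[
-\frac{q^m\,\theta(\epsilon)}{2(1-q/t)}\prod_r(1-\epsilon\al_r).
\]
The residues sum to zero, and $q\ka_1=-(1-q)(1-t)(1-q/t)$. Up to an additive constant we thus have
\[
-\frac{\sum_i\big(A_i(y)+A_i(y^{-1})\big)}{\tau q^{m-1}(1-t)}
=-\frac1{\ka_1}\sum_{k\geq1}\frac{\prod_r(1-\al_r)+(-1)^k\prod_r(1+\al_r)}{2\tau}\,\theta_{k,0}.
\]
The fraction in the last sum is $(1+e_2(\al)+e_4(\al))/\tau$ for even $k$ and $-(e_1(\al)+e_3(\al))/\tau$ for odd $k$. In both cases it equals $\chi_{(k,1)}$, so we obtain the middle term of $H$.
\end{proof}

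\subsection{Duality}

As in \cite[Section~8]{LRW}, we compare two dual Cauchy identities. Macdonald's identity \cite[VI~(5.4)]{Mac} and Mimachi's identity \cite[Theorem~2.1]{Mim} may be written as
\[
\prod_{i=1}^n\prod_{j=1}^m(1-x_iy_j)(1-y_j/x_i)
=\sum_{\la_1\leq m}P_{\la}(x^{\pm};q,t)\,\PP_{\la}
=\sum_{\mu\subset(m^n)}K_{\mu}(x;q,t;\bart)\,F_{\mu},
\]
where $F_{\mu}:=(-1)^{\abs{\mu}}Y^nK_{(n^m)-\mu'}(y;t,q;\bart)$. By \eqref{Eq_lift} and \eqref{Eq_B}, the coefficient of $K_{\mu}(x)$ gives
\[
F_{\mu}=\sum_{\la_1\leq m}B_{\la\mu}(t^n)\,\PP_{\la}.
\]

By Proposition~\ref{Prop_H}, $F_{\mu}$ is an eigenfunction of $H$ when $T=t^n$. The operator $H$ is $u_{0,1}+u_{0,-1}$ plus terms that raise the degree, and $B_{\la\mu}=\delta_{\la\mu}$ for $\abs{\la}\leq\abs{\mu}$. The eigenvalue is therefore $\varepsilon_{\mu}$, and
\begin{equation}\label{Eq_rec}
(\varepsilon_{\mu}-\varepsilon_{\la})B_{\la\mu}=\sum_{\nu\subsetneq\la}H_{\la\nu}B_{\nu\mu}
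\qquad(\la_1,\mu_1\leq m).
\end{equation}
Both sides are rational in $T$ and agree at $T=t^n$ for all $n\geq l(\mu)$. Hence \eqref{Eq_rec} holds identically in $T$.

On the other hand, Theorem~\ref{Thm_wall} gives
\[
H\cdot LZ=LZ\cdot(u_{0,1}+u_{0,-1}),\qquad Z=Z(v,w).
\]
This holds in each degree $(a,b)$ separately, and so holds for the corresponding matrices of Laurent series in $T$. Thus $LZ$ also satisfies \eqref{Eq_rec}, and $(LZ)_{\la\mu}=\delta_{\la\mu}$ for $\abs{\la}\leq\abs{\mu}$.

By \eqref{Eq_eigen}, $\varepsilon_{\la}\neq\varepsilon_{\mu}$ for $\la\neq\mu$. Induction on $\abs{\la}$ now shows that $B_{\la\mu}=(LZ)_{\la\mu}$. Since $m$ is arbitrary, this proves Theorem~\ref{Thm_main}. \qed

\section{Consequences of Theorem~\ref{Thm_main}}\label{Sec_cor}

\begin{proof}[Proof of Corollary~\ref{Cor_finite}]
Write $Z=\Omega\tilde Z$, where $\tilde Z$ is the product over the slopes greater than $2$. The map $(a,b)\mapsto(a,2a+b)$ preserves $M_{(a,b)}$ and adds $2$ to the slope. By \eqref{Eq_shear} it follows that $\tilde Z_{\nu\mu}=z_{\nu/\mu}^2Z_{\nu\mu}$. For $\mu\subsetneq\la$ this gives
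\[
\big(1-z_{\la/\mu}^2\big)Z_{\la\mu}=\sum_{\mu\subset\nu\subsetneq\la}\Omega_{\la\nu}\,z_{\nu/\mu}^2\,Z_{\nu\mu}.
\]
Iterating this relation and multiplying by $L$ proves the claim.
\end{proof}

In particular, the $t_r$ may be given any nonzero values as long as $T$ remains an indeterminate.

\begin{proof}[Proof of Corollary~\ref{Cor_three}]
In each case the three multisets $M_v$ coincide. They are respectively
\[
\{\pm1,\pm1,\pm q^{1/2},\pm q^{-1/2}\},\quad
\{\pm1,\pm1,\pm t^{1/2},\pm t^{-1/2}\},\quad
-\{1,1,q^{\pm1/2},t^{\pm1/2},(q/t)^{\pm1/2}\}.
\]
Let $M'$ be the multiset $\{1/\al_r,\,\rho\al_r:0\leq r\leq3\}$. Since $\rho^2=t/q$, equations \eqref{Eq_W} and \eqref{Eq_L} give
\[
\log W_v-\log\frac{L_v(1)}{L_v(\rho)}
=\sum_{k\geq1}\frac1k\Big((1+q^{-k})(1+t^k)u_{2kv}-p_k(M')u_{kv}\Big).
\]
In all three cases $M'=\{\pm1,\pm q^{-1/2},\pm t^{1/2},\pm(t/q)^{1/2}\}$, so the right-hand side is zero. This proves the product formula.

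The matrices $u_{a,b}$ are regular at $t=q$. We may therefore set $\rho=1$, which leaves $B=L$. For \eqref{Eq_sp} and \eqref{Eq_o} the series $\LL$ then becomes
\[
\prod_{i\leq j}\frac1{1-y_iy_j}=\sum_{\nu'\text{ even}}s_{\nu'}(y)
\qquad\text{and}\qquad
\prod_{i<j}\frac1{1-y_iy_j}=\sum_{\nu\text{ even}}s_{\nu'}(y)
\]
respectively. Hence the $L_{\la\mu}$ are the multiplicities in \eqref{Eq_Littlewood}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_local} and Corollary~\ref{Cor_product}]
Products of matrices of the form \eqref{Eq_tableau} are again of that form, and the coefficients in \eqref{Eq_W} and \eqref{Eq_L} do not involve $T$. With $a=\abs{\la/\mu}$, Theorem~\ref{Thm_main} therefore gives
\[
\frac{B_{\la\mu}}{\psi_{\la/\mu}}=\sum_{b\geq0}\sum_S\frac{\psi_S}{\psi_{\la/\mu}}\,\hat R_{a,b}(z_1,\dots,z_a),
\]
where $\hat R_{a,b}$ is a homogeneous Laurent polynomial of degree $b$, independent of $\la$, $\mu$ and $T$. Translation is a bijection on standard tableaux, and by Lemma~\ref{Lem_psi} it preserves $\psi_S/\psi_{\la/\mu}$. It multiplies each $z_i$ by $q^lt^{-k}$, which has the same effect as replacing $T$ by $Tq^lt^{-k}$. This proves the theorem.

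For the corollary, take $\hat\la/\hat\mu$ to be $(m^r)/((m^r)-\nu)$ in the first case and $\nu/0$ in the second.
\end{proof}

\section{Open problems}\label{Sec_open}

A general $B_{\la\mu}$ specialises to a sum of Littlewood--Richardson coefficients, so one should not expect it to factor. It is natural to ask whether, for the parameters \eqref{Eq_three}, it factors whenever the classical multiplicity is $1$. Corollary~\ref{Cor_product} confirms this when $\la/\mu$ is a Young diagram or a rotated one, but we have not proved it in general. A first step would be to deduce \eqref{Eq_LRW} directly from Corollary~\ref{Cor_three}, rather than quoting it.

Koornwinder polynomials are limits of Rains' elliptic biorthogonal functions, and the proof in \cite{LRW} passes through elliptic identities. We do not know whether \eqref{Eq_main} has an elliptic analogue.

\end{document}
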